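\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=3pt, topsep=3pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dv}{div}

\title[Components of strata via rational degenerations]{Components of strata of $k$-differentials via rational degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Apisa-Aygun classification of components of strata of holomorphic and meromorphic $k$-differentials, for all $k \geq 1$. We degenerate a component to a union of as few spheres as possible. Unless the component is hyperelliptic, three moves on the dual graph bring this degeneration to one of three normal forms. The exceptional strata are read off from the numerical conditions under which the forms exist, and the sporadic quadratic and cubic components come from a single construction. No earlier classification of components is assumed.
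\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:Intro}

Fix an integer $k \geq 1$. A \emph{$k$-differential} on a closed Riemann surface $X$ of genus $g$ is a nonzero meromorphic section $\xi$ of $K_X^{\otimes k}$. Given a tuple $\kappa = (k_1, \dots, k_n)$ of nonzero integers with sum $k(2g-2)$, the \emph{stratum} $\Omega^k\cM_g(\kappa)$ parameterizes the $k$-differentials with divisor $\sum k_i p_i$, where the points $p_i$ are distinct. Its quotient by scaling is a subvariety of $\cM_{g,n}$.

The components of strata were determined for $k=1$ by Kontsevich-Zorich \cite{KZ} and Boissy \cite{Boissy}, and for $k=2$ by Lanneau \cite{Lanneau}, Chen-M\"oller \cite{CM}, and Chen-Gendron \cite{CG}. For general $k$, Chen-Gendron treated genus one and the hyperelliptic components, and Bogatyrev-Gendron \cite{BG} treated $\Omega^k\cM_2(2k)$. Apisa-Aygun \cite{AA} then completed the classification, answering \cite[Problem 3.3]{CY}.

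To state their result, call a component \emph{primitive} if its members are not $d$th powers of $(k/d)$-differentials for any $d>1$. Call it \emph{hyperelliptic} if each member has a hyperelliptic involution that preserves its divisor. A stratum has \emph{spin type} if $k$ is odd and every $k_i$ is even. The Arf invariant and its relative version are recalled in Section \ref{S:Arf}.

\begin{thm}[Apisa-Aygun]\label{T:Main}
Let $g \geq 2$. Apart from the cases below, $\Omega^k\cM_g(\kappa)$ has exactly two primitive nonhyperelliptic components, with different Arf invariants, if it has spin type, and exactly one otherwise. In the remaining cases the number of such components is as follows.
\begin{enumerate}
\item Zero if $k=1$ and there is just one pole, which is simple; the stratum is then empty. Zero also if $g=2$, $k \leq 2$, and there are no poles.
\item One for $\Omega^1\cM_3(\mu)$ and $\Omega^1\cM_2(\mu,-2)$ with $\mu = (4), (2,2)$, and for $\Omega^3\cM_2(\mu)$ with $\mu = (6), (4,2), (2,2,2)$.
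\item Two, with different relative Arf invariants, for $\Omega^1\cM_g(\mu,-1,-1)$ when $g \geq 3$ and the entries of $\mu$ are positive and even.
\item Two for $\Omega^2\cM_3(\mu,-1)$ and $\Omega^2\cM_4(\mu)$ when the entries of $\mu$ are positive multiples of $3$.
\item Three for $\Omega^3\cM_3(\mu)$ with $\mu = (12), (8,4), (4,4,4)$. Writing $\dv \xi = 4D$, they are told apart by the Arf invariant together with the generic value of $h^0(\cO_X(D))$.
\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof. We number the points $p_i$ throughout. The invariants in the theorem ignore the numbering, so the unnumbered version follows.

\subsection{Rational models, normal forms, and the proof of Theorem \ref{T:Main}}

Say that a $k$-differential, or its component, has \emph{translation type} if it is the $k$th power of a holomorphic $1$-form. A \emph{rational model} of a component is a point of its closure in the multiscale compactification that has no horizontal nodes and whose irreducible components are all spheres. Its dual graph is directed, and each edge carries a positive integer \emph{weight}, its number of prongs.

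\begin{thm}\label{T:Rational}
Every component that is not of translation type has a rational model.
\end{thm}

No residue condition constrains a rational model. We may therefore change its graph by contracting an edge, by sliding a point along an edge, or by redistributing the weights of two parallel edges. We apply these moves to a rational model with as few spheres as possible.

Let $Z \geq 0$ and $P \geq 0$ be the total orders of the zeros and of the poles, and set
\[ N := \tfrac12 (Z+P) = k(g-1)+P. \]
Each of the following \emph{normal forms} is a descending chain of spheres with all poles on the highest and all zeros on the lowest. We write $1^m$ for $m$ edges of weight one.
\begin{itemize}
\item[(I)] Two spheres joined by edges of weights $(1^g, N-g)$. This form is \emph{available} when $N \geq g+1$.
\item[(II)] Two spheres joined by edges of weights $(1^{g-1}, 2, N-g-1)$. It is available when the stratum has spin type and $N \geq g+3$.
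\item[(S)] Three spheres, with weights $(1^g)$ between the upper two and weights $(k+1, (k+1)(g-1))$ between the lower two. It is available when $g \geq 3$, $Z = (k+1)g$, and $k+1$ divides the order of every zero.
\end{itemize}
The prong matching is required to be \emph{tight}, a congruence condition given in Section \ref{S:Moves}.

\begin{thm}\label{T:Forms}
Let $g \geq 2$, and assume $P>0$ if $k=1$. Each available normal form determines one component of $\Omega^k\cM_g(\kappa)$. The components obtained in this way are precisely the primitive nonhyperelliptic ones.
\end{thm}

Different forms turn out to give different components, so Theorem \ref{T:Main} amounts to counting the available forms. Holomorphic $1$-forms reduce to $1$-forms with two simple poles by stretching a cylinder.

\subsection{Relation to earlier work}

The proof in \cite{AA} inducts on strata. It has to find degenerations that preserve both primitivity and nonhyperellipticity, and to carry lists of exceptions through the induction. This takes a computation of the monodromy of prong matchings, followed by separate results on nonhyperelliptic degenerations, on merging, and on splitting \cite[Sections 5 and 8--10]{AA}. Here the only induction on strata is in Theorem \ref{T:Rational}, which tracks neither property. The steps just listed are replaced by the extremal argument of Section \ref{S:Forms}, where the hyperelliptic and sporadic components appear as the two ways in which the number of spheres can fail to drop to two. We also do not assume the existence of the sporadic quadratic components, which \cite{AA} takes from \cite{CM}.

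Several ingredients are borrowed, although we prove them in the form needed. Smoothness of the multiscale compactification was applied to this problem in \cite{CG} and \cite{AA}, and to residueless strata by Lee \cite{Lee}. Our moves are close to the swapping and re-splitting constructions of \cite[Section 8]{AA}, which in turn descend from the surgeries of \cite{KZ}. The cylinder argument in Section \ref{S:Cylinders} follows \cite[Sections 6 and 7]{AA} and Masur-Zorich \cite{MZ}. The invariant $h^0(\cO_X(D))$ is due to Chen-M\"oller \cite{CM}, and the $1$-form vanishing on $D$ is also used in \cite[Section 11]{AA}. The curves underlying (I) and (II) are the binary curves of Caporaso \cite{Cap}.

\subsection{An open question}

Our proof of Theorem \ref{T:Rational} passes through Euclidean cylinders. Is there an algebraic proof? Compare \cite[Problem 3.1]{CY}.

\section{Winding numbers and the Arf invariant}\label{S:Arf}

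Let $\gamma$ be an immersed closed curve on $(X,\xi)$ that avoids the $p_i$. Its \emph{winding number} $w(\gamma) \in \bZ$ is the winding number about $0$ of the loop $t \mapsto \xi(\gamma'(t))$. Two facts follow from the definition.
\begin{itemize}
\item[(W1)] The winding number is constant under isotopy of $\gamma$ and deformation of $\xi$, and changes sign when $\gamma$ is reversed. It is $m+k$ for a small loop around a point of order $m$, and it changes by $\pm m$ when $\gamma$ is pushed across such a point.
\item[(W2)] For $d \mid k$, the monodromy of $\xi^{1/d}$ along $\gamma$ is $w(\gamma)$ mod $d$. So $\xi$ is a $d$th power exactly when $d$ divides $w$ on a set of curves generating the homology of the punctured surface.
\end{itemize}

In spin type, $w$ mod $2$ is a spin structure on $X$. By Johnson \cite{Johnson}, there is then a quadratic refinement $q$ of the intersection form on $H_1(X;\bZ/2)$ with $q(\gamma) = w(\gamma)+1$ for every simple closed curve $\gamma$. The \emph{Arf invariant} is $\sum q(a_i)q(b_i)$, for any symplectic basis $(a_i,b_i)$.

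Suppose instead that $k=1$ and $\kappa = (\mu,-1,-1)$ with $\mu$ positive and even. The two residues are opposite, so the two infinite cylinders can be truncated and glued to each other. This gives a member of $\Omega^1\cM_{g+1}(\mu)$, whose Arf invariant is the \emph{relative Arf invariant}. This is the definition in \cite{Boissy}; the one in \cite{AA} differs from it by the constant $1$.

\section{Background}\label{S:Background}

Until the end of Section \ref{S:Cylinders} we allow marked points of order zero, and we assume $n \geq 1$ and $2g-2+n>0$. The \emph{canonical cover} $\widehat X \to X$ is the possibly disconnected $\bZ/k$-cover on which $\xi$ becomes the $k$th power of a $1$-form $\widehat\omega$. Let $\widehat P$ be the preimage of the marked points of order at most $-k$, and $\widehat Z$ the preimage of the others.

\begin{thm}[{\cite[Theorem 1.1 and Corollary 2.3]{BCGGM}}]\label{T:Periods}
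Strata are smooth orbifolds. A component has dimension $2g-1+n$ if it has translation type and $2g-2+n$ otherwise. Local coordinates are given by the periods of $\widehat\omega$ on the eigenspace of the deck group in $H_1(\widehat X - \widehat P, \widehat Z;\bC)$ that corresponds to the character of $\widehat\omega$.
\end{thm}

We also use Diaz's theorem that a complete subvariety of $\cM_h$ has dimension at most $h-2$ when $h \geq 2$ \cite{Diaz}, and Masur's theorem that every nonzero holomorphic $1$-form has a Euclidean cylinder \cite{Masur}. The core curve of such a cylinder has nonzero period, so it is nonseparating.

The \emph{special points} of a stable pointed curve are its marked points and the branches of its nodes. A \emph{twisted $k$-differential} consists of a $k$-differential on each component of the normalization, with zeros and poles only at special points. It has order $k_i$ at $p_i$, and orders
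\[ c_e - k \quad\text{and}\quad -c_e-k \]
at the two branches of a node $e$, where $c_e \geq 0$ is the \emph{weight}. The node is \emph{horizontal} if $c_e=0$. Otherwise it is \emph{vertical}, the two branches are its \emph{upper} and \emph{lower ends} respectively, and its edge in the dual graph is directed from upper to lower. By the \emph{graph} we mean the dual graph with its directions, weights, and marked points.

At a vertical node of weight $c$, choose coordinates $x,y$ on the branches in which the leading terms are $x^c(dx/x)^k$ and $y^{-c}(-dy/y)^k$. The gluing $xy=t$ matches these up to a positive factor when $t^c>0$. A \emph{prong matching} selects one of the $c$ resulting values of $\arg t$ at each vertical node. It tells us how to weld the two branches, and so defines winding numbers of curves through the nodes. Advancing it by one step at $e$ changes the winding number of a curve that crosses $e$ once by $\pm1$. The vanishing cycle of $e$ has winding number $\pm c_e$.

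A \emph{multiscale $k$-differential} is a twisted $k$-differential with a prong matching and an arrangement of the vertices in levels, so that vertical edges descend and horizontal edges stay level. It is taken up to rescaling each level and is subject to two conditions. First, the coefficients of $(dx/x)^k$ and $(-dy/y)^k$ agree at each horizontal node. Second, the \emph{global $k$-residue condition} holds for each connected component of the part of the graph above any level. All we need to know is that the second condition is automatic for a component that contains a marked pole, or a vertex whose differential is not a $k$th power \cite[Definition 1.4]{BCGGM}.

\begin{thm}[{\cite{LMS}, \cite[Theorem 1.1 and Section 3]{CMZ}; see also \cite[Section 2]{CG}}]\label{T:MS}
Multiscale $k$-differentials form a compact complex orbifold over $\overline{\cM}_{g,n}$ in which the projectivized stratum is the complement of a normal crossing divisor. Plumbing parameterizes a neighborhood of any point by the deformations of its twisted differential that respect the two conditions, one parameter for each horizontal node, and one for each passage between consecutive levels. A horizontal node is smoothed when its parameter is nonzero, and a vertical node when the parameters of all passages it crosses are nonzero.
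\end{thm}

In particular, every boundary point lies in the closure of exactly one component. As the parameters tend to zero through positive values, the rescaled differentials converge to the twisted one away from the nodes, and winding numbers agree with those on the welded surface.

Define a \emph{model} to be a twisted $k$-differential with a prong matching that has no horizontal node, no directed cycle, and no vertex of translation type. It may be smooth. It is \emph{rational} if every vertex is a sphere, in which case the last requirement is automatic. A set $A$ of vertices is \emph{convex} if it spans a connected subgraph and no directed path leaves $A$ and returns to it. The part $Y_A$ of a model $Y$ over a convex set is again a model, in which the ends of the remaining edges count as marked points.

\begin{lem}[Substitution]\label{L:Sub}
A model $Y$ determines a component $[Y]$, which is not of translation type and is constant in continuous families of models. If $A$ is convex and $Y_A'$ is a model with $[Y_A'] = [Y_A]$, then replacing $Y_A$ by $Y_A'$ gives a model of $[Y]$, for a suitable prong matching at the edges with one end in $A$.
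\end{lem}

\begin{proof}
A vertex with no incoming edge has order greater than $-k$ at each of its nodes. Since it is not of translation type, it has a marked pole or is not a $k$th power. Every connected component of the part of the graph above a level contains such a vertex. So $Y$ is a multiscale $k$-differential for every arrangement of levels in which edges descend.

Two such arrangements with one vertex per level differ by exchanges of consecutive vertices that are not joined by an edge. The points before and after an exchange are both limits of points in which those two vertices share a level. Hence all arrangements give the same component $[Y]$, and it is locally constant in $Y$. If $[Y]$ had translation type, then so would the highest vertex.

For the second claim, convexity lets us place the vertices of $A$ on consecutive levels of their own. Smoothing the passages between these levels replaces $Y_A$ by one vertex, which carries a member of $[Y_A]$. Move it within $[Y_A]$ to a smoothing of $Y_A'$, carrying the prong matchings along, and then undo that smoothing.
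\end{proof}

\section{Genus one components and three moves}\label{S:Moves}

This section sets up the moves on rational models. They rest on the connectedness of genus zero strata and on the following fact from \cite{Boissy} and \cite{CG}. In genus one, and for $\kappa \neq 0$, the \emph{rotation number} is
\[ r = \gcd\big(w(\alpha), w(\beta), k_1, \dots, k_n\big), \]
where $\alpha$ and $\beta$ are simple closed curves that cross once.

\begin{lem}\label{L:GenusOne}
The rotation number does not depend on $\alpha$ and $\beta$. Two members of a genus one stratum with the same rotation number lie in the same component.
\end{lem}

\begin{proof}
Write $\xi = f\,dz^k$ on a torus $E$. Since $\alpha$ and $\beta$ have winding number zero for $dz$, the entries of the gcd are the degrees of $f$ on generators of the homology of the punctured torus. So $r$ is the largest integer for which $f$ is an $r$th power. By Abel's theorem this says that $\sum (k_i/d)p_i$ has order exactly $d/r$ in $E$, where $d=\gcd(\kappa)$. The integers $k_i/d$ are coprime, so this sum defines a map $E^n \to E$ with fibers isomorphic to $E^{n-1}$. Moreover, $\mathrm{SL}(2,\bZ)$ is transitive on the points of a given order. The tuples in question therefore form an irreducible family, and removing the diagonals does not disconnect it.
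\end{proof}

In a rational model, write $u>v$ if there is a directed path from $u$ to $v$. Say that $u$ \emph{covers} $v$ if, in addition, no vertex lies strictly between them. The set of all edges from $u$ to $v$ is called a \emph{bundle} when it has at least two members. For distinct edges $e,f$ of a bundle, let $\beta_{ef}$ be a simple closed curve that crosses $e$ and $f$ once each and crosses no other node. Set
\[ r(e,f) := \gcd\big(c_e,\ c_f,\ w(\beta_{ef}),\ \text{the orders of all other special points of $u$ and $v$}\big). \]
This is the rotation number of the torus formed by joining $u$ and $v$ at $e$ and $f$ alone, so it does not depend on the choice of $\beta_{ef}$.

\begin{prop}\label{P:Moves}
Each of the following turns the graph of a rational model of $\cC$ into the graph of another rational model of $\cC$.
\begin{itemize}
\item \emph{Contracting.} Contract an edge that is the only directed path between its ends.
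\item \emph{Sliding.} Let $u$ cover $v$, let $f$ belong to a bundle from $u$ to $v$, and let $y$ be a special point of order $m$ that is not an end of an edge of this bundle. Move $y$ down from $u$ to $v$ and replace $c_f$ by $c_f+m$, or move it up from $v$ to $u$ and replace $c_f$ by $c_f-m$. The new weight is required to be positive.
\item \emph{Reweighting.} Replace the weights of two edges $e,f$ of a bundle by any two positive multiples of $r(e,f)$ with the same sum.
\end{itemize}
\end{prop}

\begin{proof}
Contracting is Lemma \ref{L:Sub} applied to the two vertices of the edge. Genus zero strata are connected, so that lemma also allows the reverse operation. On a sphere with at least four special points, two points of orders $m_1, m_2$ with $m_1+m_2+k \neq 0$ can be split off onto a new three-pointed sphere. It is attached by an edge of weight $|m_1+m_2+k|$, and it lies below the old sphere if $m_1+m_2+k>0$ and above it otherwise.

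To slide, split off $y$ together with the end of $f$ on the same sphere. That sphere has at least four special points: if it had only $y$ and the ends of $f$ and of one other edge $f'$ of the bundle, the new weight would be $-c_{f'}$. As $u$ covered $v$, the edge $f$ is now the only directed path between its ends. Contract it.

To reweight, put $r = r(e,f)$ and $\beta = \beta_{ef}$. Let $d$ be the gcd of $c_e$, $c_f$, and the other orders on $u$, and let $m$ be the gcd of the other orders on $v$. The arc $\beta \cap v$ does not separate $v$, so it can be pushed across any other special point of $v$ repeatedly and from either side. By (W1) we can thus add any multiple of $m$ to $w(\beta)$. Since $\gcd(d,w(\beta),m)=r$ and $d \neq 0$, we can arrange that $\gcd(d,w(\beta))=r$.

Now bring the lower ends of $e$ and $f$ together along $\beta$ until they split off onto a sphere $v'$ above $v$. (If $v$ has only three special points, take $v'=v$.) The set $\{u,v'\}$ is convex, and the model over it has genus one and rotation number $r$. Form a second genus one model with the same marked points and the new weights, and choose its prong matching so that $w(\beta) \equiv r$ modulo the new $c_e$. It also has rotation number $r$. By Lemmas \ref{L:GenusOne} and \ref{L:Sub} we may substitute it for the first. Finally, contract the edge from $v'$ to $v$, if there is one.
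\end{proof}

Note that points of nonnegative order can always slide down, and points of nonpositive order can always slide up. The latter include all lower ends.

Consider a rational model that is a chain of spheres, with a bundle between consecutive spheres and no other edges. Call it \emph{tight} if each bundle has at most two edges of weight greater than one, and if $r(e,f)=\gcd(c_e,c_f)$ whenever it has two such edges $e,f$.

\begin{lem}\label{L:Tight}
Tight models with the same graph determine the same component.
\end{lem}

\begin{proof}
After a deformation we may assume that the two twisted differentials agree. Multiply all differentials on one side of a bundle by $e^{i\theta}$, with $\theta$ running from $0$ to $2\pi$. This shifts every prong matching in that bundle by one step and changes no other. So the two prong matchings can be made to agree, except perhaps in bundles with two edges $e,f$ of weight greater than one. There they differ by some $(a,b) \in \bZ/c_e \times \bZ/c_f$, which changes $w(\beta_{ef})$ by $\pm(a-b)$. Tightness gives $\gcd(c_e,c_f) \mid a-b$. Hence $(a,b)$ is a multiple of $(1,1)$ and can be removed too.
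\end{proof}

\section{Cylinders and the proof of Theorem \ref{T:Rational}}\label{S:Cylinders}

A boundary point can fail to be a model because of a horizontal node or a vertex of translation type. Both produce cylinders, which lead to a better boundary point.

\begin{lem}\label{L:Cylinder}
Let $\cC$ be a component that is not of translation type. If some member has a Euclidean cylinder with nonseparating core curve, then $\cC$ has a model with at least one node.
\end{lem}

\begin{proof}
Choose $X \in \cC$ and a maximal nonseparating cylinder $C \subseteq X$ with as few boundary saddle connections as possible, counted with multiplicity. The height of $C$ is finite, since the core of an infinite cylinder encircles a pole. Under a small deformation $C$ persists, and its boundary passes through some of the old corners and no new ones. By minimality it passes through all of them, so the boundary saddle connections stay parallel.

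We claim that each end of $C$ is a single saddle connection, traversed once. Suppose that one end contains distinct saddle connections $s$ and $t$. The ratio of their periods is holomorphic and real, hence constant. By Theorem \ref{T:Periods}, some nonzero combination of their lifts bounds a $2$-chain in $\widehat X - \widehat P$ that lies in the eigenspace. Such a chain is supported over those components $W$ of $X-(s \cup t)$ that have finite area and on which $\xi = \omega^k$ for a $1$-form $\omega$. For such a $W$, let $I_s$ and $I_t$ be the contributions to $\int_{\partial W}\omega$ of the sides of $s$ and of $t$ that face $W$. The chain has nonzero boundary, so $(I_s,I_t) \neq (0,0)$ for some $W$. Stokes' theorem gives $I_s+I_t=0$, so both are nonzero.

If $C \subseteq W$, rotate $\omega$ so that the sides along our end of $C$ contribute $|s|$ and $|t|$. Then $I_s = (1+\zeta)|s|$ with $|\zeta| \leq 1$, so $I_s$ has positive real part. The same holds for $I_t$, a contradiction. Hence $W$ is disjoint from $C$ and is bounded by the far sides of $s$ and $t$. It is thus the component of $X - \overline C$ behind $s$, and so $s$ determines $t$. It follows that our end of $C$ consists of $s$ and $t$, once each, and bounds $W$. This makes the core null-homologous, which is false. The core would also be null-homologous if the end consisted of the two sides of one saddle connection. The claim follows.

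The two ends of $C$ are distinct saddle connections, since otherwise $X$ would be a flat torus. View $C$ as a parallelogram with one pair of sides glued along a saddle connection $\sigma$, and shrink $\sigma$ to a point while fixing $X - C$. The limit $X'$ is obtained by deleting $C$ and gluing its two ends together. It is connected. It is not of translation type, since $X$ is recovered from it by inserting a parallelogram. The only curves pinched are the boundary curves of a regular neighborhood of $\sigma$, which is a pair of pants once the marked points are removed. So the multiscale limit is $X'$ with a three-pointed sphere attached at one or two points of positive cone angle. These points are upper ends of vertical nodes, and the limit is a model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Rational}]
Induct on $3g-3+n$. In genus zero any member of the component $\cC$ is a rational model, so let $g \geq 1$. It is enough to find a model with a node, because Lemma \ref{L:Sub} then lets us substitute a rational model for each vertex.

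The closure of $\cC$ contains a point with a node that is vertical or nonseparating. If not, take a point of the closure with as many nodes as possible. Its graph is a tree of horizontal edges, so the conditions at the nodes can always be met by rescaling, and each vertex may be deformed freely in its stratum. By maximality, each vertex lies in a component whose projectivization is compact. Some vertex has genus $h \geq 1$. If $h=1$, its component maps onto the noncompact space $\cM_{1,1}$. If $h \geq 2$, its image in $\cM_h$ has dimension at least $2h-3>h-2$ by Theorem \ref{T:Periods}, against Diaz's theorem. Either way we have a contradiction.

If the node just found is horizontal, then nearby smooth surfaces have a nonseparating cylinder and Lemma \ref{L:Cylinder} applies. If it is vertical, smooth all horizontal nodes. The result is a model unless some vertex has translation type. Such a vertex contains a nonseparating cylinder by Masur's theorem. The cylinder persists on nearby smooth surfaces, and Lemma \ref{L:Cylinder} applies again.
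\end{proof}

\section{Reduced models and the proof of Theorem \ref{T:Forms}}\label{S:Forms}

From now on $g \geq 2$ and all $k_i$ are nonzero. Fix a primitive component $\cC$ that is not of translation type. We will often use that the orders on each sphere sum to $-2k$.

\begin{lem}\label{L:Bundle}
Any bundle can be reweighted so that it has an edge $e$ with $r(e,f)=c_e$ for all of its other edges $f$. If the bundle has at least three edges, then the weight of any such $e$ divides $k$.
\end{lem}

\begin{proof}
Make the least weight $c_e$ as small as possible. Since $r(e,f)$ divides $c_e$ and can itself be made a weight, it equals $c_e$. If $h$ is a third edge, then $r(e,h)$ divides $c_h$ and $r(e,f)$ divides $c_h-k$.
\end{proof}

Call a rational model of $\cC$ \emph{reduced} if it has the following properties.
\begin{itemize}
\item[(R1)] No rational model of $\cC$ has fewer vertices.
\item[(R2)] The vertices form a rooted tree, each parent is joined to each of its children by a descending bundle, and there are no other edges.
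\item[(R3)] The marked poles lie on the root and the marked zeros lie on leaves.
\item[(R4)] Every bundle that does not leave the root has exactly two edges.
\end{itemize}
These properties do not mention weights, so reweighting preserves them.

\begin{lem}\label{L:Reduced}
The component $\cC$ has a reduced model.
\end{lem}

\begin{proof}
By Theorem \ref{T:Rational} there is a model satisfying (R1). In such a model nothing can be contracted, so a vertex is joined by a bundle to each vertex it covers. Suppose that $v$ is covered by two vertices $u$ and $x$. Take an edge from $x$ to $v$ and slide its lower end up to $u$. As $u$ and $x$ were incomparable, this edge is now the only directed path from $x$ to $u$, contradicting (R1). So the covering relation is a rooted tree.

Slide lower ends up until every edge joins a parent to a child. Then slide the marked poles up and the marked zeros down. This gives (R2) and (R3).

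Suppose that a bundle from $u$ to $v$ has at least three edges and that $u$ has a parent $x$. By Lemma \ref{L:Bundle} we may assume that it has an edge $e$ with $c_e \leq k$. Both ends of $e$ have nonpositive order. Slide the upper end up to $x$, and then the lower end up to $u$. This transfers $e$ to the bundle above. Finitely many such transfers give (R4).
\end{proof}

Call a bundle \emph{rigid of weight $c$} if all its edges have weight $c$ and $r(e,f)=c$ for every pair of them.

\begin{lem}\label{L:Rigid}
The following hold in every reduced model.
\begin{enumerate}
\item\label{I:Branch} A vertex with more than one child is the root. It has exactly four special points, which are the upper ends of two rigid bundles.
\item\label{I:Middle} If a vertex is neither the root nor a leaf, and $f,f'$ are its outgoing edges, then its incoming bundle is rigid of weight $r(f,f')-k$.
\end{enumerate}
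\end{lem}

\begin{proof}
We first show that the bundles in question have equal weights.

For (\ref{I:Branch}), let $e$ and $f$ lead from $u$ to distinct children $v$ and $x$. If $c_e+c_f>k$, then the upper end of $e$ can slide down along $f$. It leaves $e$ as the only directed path from $x$ to $v$, contradicting (R1). So $c_e+c_f \leq k$ for every such pair. By (R3), all special points of $u$ then have negative order, and two disjoint such pairs already contribute at most $-2k$. Hence $u$ has no further special points, so it is the root, and $c_e+c_f=k$ for every pair. The two bundles have weights $(a,a)$ and $(k-a,k-a)$ for some $a$.

For (\ref{I:Middle}), there are exactly two outgoing edges by (\ref{I:Branch}) and (R4). Put $r=r(f,f')$ and let $e$ be an incoming edge. Since $r$ divides the order $-c_e-k$, we have $c_e \geq r-k$. If the inequality is strict, reweight so that $c_f=r$ and slide the upper end of $f$ up along $e$. Then $f'$ can be contracted, contradicting (R1). So $c_e=r-k$.

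Thus the bundles in question have equal weights in every reduced model. If two of their edges had weight $c$ and $r(e,e')<c$, then reweighting would give a reduced model with unequal weights. So these bundles are rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Forms}]
We begin with the components that the forms determine. In an available form the orders on each sphere sum to $-2k$, so the twisted differential exists. In (II) and (S), the gcd of the two weights greater than one is $2$ and $k+1$ respectively, and it divides all other orders on the two spheres involved. So a tight prong matching exists, and by Lemma \ref{L:Tight} each form determines one component. A vanishing cycle has winding number $\pm1$, so this component is primitive by (W2).

Suppose that it were hyperelliptic. The involutions of nearby smooth curves would have a limit $J$, an automorphism of the nodal curve that acts by $-1$ on the homology of the graph. They preserve winding numbers, so $J$ preserves the directions of edges. For $e,f$ in one bundle, $J(e-f)=f-e$ then forces $J(e)=f$. This is impossible, since every form has a bundle with at least three edges.

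Conversely, let $\cC$ be a primitive component. By hypothesis it is not of translation type, so it has a reduced model $Y$. By Lemma \ref{L:Rigid}, $Y$ is a chain of spheres. The homology of the punctured surface is generated by loops around the marked points, the vanishing cycles, and the curves $\beta_{ef}$, where $e$ is one chosen edge of each bundle. So (W2) gives the following.
\begin{itemize}
\item[($*$)] No integer $c>1$ divides $k$, all $k_i$, all weights, and all of these $w(\beta_{ef})$.
\end{itemize}

\noindent\textbf{Case 1: $Y$ has two vertices.} There are $g+1 \geq 3$ edges, of total weight $N$. By Lemma \ref{L:Bundle} and ($*$), we can reweight so that some edge has weight one. Make the number of such edges as large as possible. If at most one edge has greater weight, we have form (I).

Otherwise, let $e$ and $f$ be any two edges of weight greater than one. The ends of an edge of weight one have orders $1-k$ and $-1-k$, so $r(e,f)$ divides $2$. By maximality $r(e,f) \neq 1$, so $r(e,f)=2$. Hence the stratum has spin type, $c_e$ and $c_f$ are even, and every other weight is odd. As the pair was arbitrary, $e$ and $f$ are the only edges of weight greater than one. Reweight them to $(2,N-g-1)$. Maximality again gives $r(e,f)=2$, so we have form (II).

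\smallskip
\noindent\textbf{Case 2: $Y$ has at least three vertices, and some bundle has $\ell \geq 3$ edges.} By (R4) and Lemma \ref{L:Rigid}, this bundle joins the root to its only child and is rigid, say of weight $c$. The child has no marked points, so its outgoing edges $f,f'$ have total weight $\ell(c+k)$, while $r(f,f')=c+k$. This second bundle is therefore not rigid, so it ends at a leaf. Thus $Y$ has three vertices and $g=\ell$. The zeros have orders divisible by $c+k$, with sum $g(c+k)$. Since $c \mid k$ by Lemma \ref{L:Bundle}, ($*$) gives $c=1$. Reweight $f,f'$ to $(k+1,(k+1)(g-1))$. By Lemma \ref{L:Rigid} we still have $r(f,f')=k+1$, so we have form (S).

\smallskip
\noindent\textbf{Case 3: $Y$ has at least three vertices, and every bundle has two edges.} We show that $\cC$ is hyperelliptic. By Lemma \ref{L:Rigid}, each bundle leaving the root is rigid. A bundle that follows a rigid one of weight $c$ has total weight $2(c+k)$ and $r=c+k$, so it is rigid too. Hence all bundles are rigid and $Y$ is tight. Only the two ends of the chain carry marked points. At an end whose bundle has weight $c$, their orders have one sign, are divisible by $c$, and sum to $\pm2c$. So each end carries either one marked point or two of equal order.

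Let $\cH \subseteq \cM_{g,n}$ be the locus of hyperelliptic curves on which the marked points from each end form a fiber of the map to $\bP^1$, that is, a Weierstrass point or a conjugate pair. It is closed and irreducible of dimension $2g-3+n$, and it lies in the projectivized stratum. By Theorem \ref{T:Periods}, it is enough to show that it meets the projectivization of $\cC$.

Each sphere of $Y$ has an involution that exchanges the two nodes of each adjacent bundle and, at an end of the chain, fixes the one marked point or exchanges the two. So the curve underlying $Y$ is a double cover of a chain of spheres, branched at two points of each. Smoothing that chain exhibits the curve as a limit of members of $\cH$. Let $Y'$ be a multiscale limit of these members.

Their hyperelliptic involutions preserve winding numbers and exchange the two vanishing cycles of each bundle. So on each sphere of $Y'$ the two nodes of a bundle have equal orders. These orders are then determined by $\kappa$, and so $Y'$ has the same graph as $Y$. We may take $\beta_{ef}$ to be the preimage of an arc between unmarked branch points on adjacent spheres. The involution reverses this curve, so $w(\beta_{ef})=0$ and $Y'$ is tight. By Lemma \ref{L:Tight}, $[Y']=[Y]=\cC$.
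\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

It remains to list the available forms and to tell their components apart.

\begin{lem}\label{L:Arf}
In spin type, form (I) has Arf invariant $0$ and form (II) has Arf invariant $1$. If $k=1$ and (S) is available, then (I) and (S) have different Arf invariants when there is one double pole, and different relative Arf invariants when there are two simple poles.
\end{lem}

\begin{proof}
A vanishing cycle of weight one has $q=0$. In (I), such cycles span a Lagrangian subspace, so the invariant is $0$. In (II), and in (S) with $k=1$, let $e,f$ be the two edges of even weight. By tightness, the vanishing cycle of $e$ and the curve $\beta_{ef}$ both have $q=1$. The cycles of weight one span a Lagrangian in the orthogonal complement of this pair, so the invariant is $1$.

With two simple poles, the highest sphere in both (I) and (S) carries a multiple of $dz/z$. Gluing its two cylinders adds a symplectic pair of curves of winding number zero, disjoint from the curves just used. This adds $1$ to both values.
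\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
If $k=P=1$, the stratum is empty by the residue theorem. We distinguish two further cases.

\smallskip
\noindent\textbf{Case 1: $k \geq 2$ or $P \geq 2$.} We apply Theorem \ref{T:Forms}, using
\[ N-g-1 = (k-1)(g-1)+P-2. \]
This is negative only for $(k,g,P)=(2,2,0)$, where no form is available. In all other strata (I) is available. In spin type the number is even, so (II) is available unless it vanishes. That happens exactly when $(k,P)=(1,2)$ or $(k,g,P)=(3,2,0)$.

The condition $Z=(k+1)g$ is equivalent to $P=2k-(k-1)g$. Since $P \geq 0$, form (S) is available exactly when $k+1$ divides the order of every zero and either
\[ k=1,\ P=2,\ g \geq 3, \qquad\text{or}\qquad (k,g,P) \in \{(2,3,1),\ (2,4,0),\ (3,3,0)\}. \]
Distinct forms give distinct components, separated by the stated invariants. This is Lemma \ref{L:Arf}, together with Proposition \ref{P:Sporadic} below for the last three triples. Those triples give items (4) and (5) of the theorem. For $k=1$ with two simple poles, (S) gives item (3). For $k=1$ with one double pole, (S) takes the place of the missing form (II) when $g \geq 3$. The strata of spin type that have only form (I) are therefore the genus two strata in item (2).

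\smallskip
\noindent\textbf{Case 2: $k=1$ and $P=0$.} In genus two every canonical divisor is a fiber of the hyperelliptic map, so every component is hyperelliptic. Let $g \geq 3$. Identifying the two poles of a member of $\Omega^1\cM_{g-1}(\kappa,-1,-1)$ gives a boundary point of $\Omega^1\cM_g(\kappa)$. By Theorem \ref{T:MS}, this defines a map $\cC' \mapsto \cC$ on components. It is surjective, as one sees by stretching a cylinder given by Masur's theorem. It carries the relative Arf invariant to the Arf invariant.

If $\cC$ is hyperelliptic, the involution passes to the limit and $\cC'$ is hyperelliptic. Conversely, a hyperelliptic $\cC'$ falls under Case 3 of the proof of Theorem \ref{T:Forms}, so its poles form one fiber and its zeros another. Its members thus have the form
\[ \frac{(x-b)^{g-1}\,dx}{(x-a)\,y} \quad\text{on}\quad y^2=h(x), \qquad \deg h = 2g. \]
This is the limit as $\epsilon \to 0$ of $(x-b)^{g-1}dx/y$ on $y^2=((x-a)^2-\epsilon)h(x)$. The $1$-forms whose divisor is $g-1$ times a hyperelliptic fiber fill a closed locus of dimension $2g-1+n$ in $\Omega^1\cM_g(\kappa)$, and hence a component. So $\cC$ is hyperelliptic.

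We obtain a surjection between the sets of nonhyperelliptic components. By Case 1, the source has two elements, with different relative Arf invariants, if $g-1 \geq 3$ and $\kappa$ is even, and it has one element otherwise. The target therefore has the same size. This gives the general rule and the two genus three strata in item (2).
\end{proof}

\section{Sporadic components of quadratic and cubic differentials}\label{S:Sporadic}

Let $(k,g,P)$ be $(2,3,1)$, $(2,4,0)$, or $(3,3,0)$. Suppose that the zeros have orders $(k+1)m_1, \dots, (k+1)m_s$, so that $\sum m_i = g$. Write
\[ \dv\xi = (k+1)D-Q, \qquad \deg D = g, \quad \deg Q = P. \]
The last step in the proof of Theorem \ref{T:Main} is the following.

\begin{prop}\label{P:Sporadic}
The generic value of $h^0(\cO_X(D))$ is $1$ on the components given by (I) and (II), and $2$ on the component given by (S).
\end{prop}

\begin{proof}
On the curve underlying (I) or (II), the dualizing sheaf has degree $g-1$ on each sphere, and $D$ lies on the lower sphere. A section that vanishes on $D$ therefore vanishes on that sphere. It is then a holomorphic $1$-form on the upper sphere, so it is zero. By semicontinuity $h^0(K_X(-D))=0$ generically, and Riemann-Roch gives $h^0(\cO_X(D))=1$. In view of Theorem \ref{T:Forms}, it now suffices to construct a primitive nonhyperelliptic component on which the generic value is $2$.

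Let $\cW$ be the space of triples $(X,\eta,\omega)$, where $X$ is nonhyperelliptic of genus $g$ and $\eta,\omega$ are holomorphic $1$-forms, each taken up to scale, with
\[ \dv\eta = (k+1)E+Q, \qquad \dv\omega = E+D. \]
Here $D,E,Q$ are effective, $E+Q$ is reduced, $\deg E = g-2$, and $\deg Q = P$. Since $\deg E \leq 2$, we have $h^0(\cO_X(E))=1$, and so $h^0(\cO_X(D)) = h^0(K_X(-E))=2$. Thus $\cW$ is a $\bP^1$-bundle over an open subset of a projectivized stratum of holomorphic $1$-forms, and $\dim\cW = 3g-3+P$. The $k$-differential
\[ \xi := \omega^{k+1}/\eta \]
has divisor $(k+1)D-Q$.

In each case $\cW$ has a point where $D=gp$ for some $p$ outside $E+Q$. In genus three, let $\eta$ and $\omega$ be cut out by $z$ and $x$ on the smooth plane quartic
\[ x^3y+y^3z+z^3x=0 \quad (k=2), \qquad\qquad y^3z=x^4-xz^3 \quad (k=3). \]
Then $E=[0:1:0]$ and $p=[0:0:1]$. In genus four, take the curve
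\[ x^3y^3+x^2+y^2-4x-4y+5+\lambda(xy-1)=0 \]
of bidegree $(3,3)$ in $\bP^1\times\bP^1$, with $\lambda$ general. On $xy=1$ the left side is $(x-1)^4/x^2$. The base points of this pencil are $p=(1,1)$, $e_1=(\infty,0)$, and $e_2=(0,\infty)$. The general member is smooth at these, and hence everywhere by Bertini's theorem. The sections $\eta=1$ and $\omega=xy-1$ of $K_X = \cO_X(1,1)$ have divisors $3e_1+3e_2$ and $e_1+e_2+4p$.

Work in a small neighborhood of this point of $\cW$, where $D$ stays disjoint from $E+Q$. There $\xi$ determines $D$ and $Q$, hence $E$, and hence the triple. Moreover, $\xi$ is primitive. Indeed $k$ is prime, and if $\xi=\alpha^k$, then $(\alpha/\omega)^k=\omega/\eta$, so that $\alpha/\omega$ has degree $g/k \leq 2$ on a nonhyperelliptic curve.

In a local coordinate $z$ near $p$, the divisor $D$ is given by a monic polynomial of degree $g$. This defines a holomorphic map from our neighborhood to $\bC^g$. The polynomials $\prod_{i=1}^s (z-z_i)^{m_i}$ form an irreducible subvariety of codimension $g-s$ that contains $z^g$. Its preimage therefore has dimension at least
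\[ (3g-3+P)-(g-s) = 2g-3+s+P. \]
By Theorem \ref{T:Periods}, this is the dimension of the primitive part of our projectivized stratum. The locus where two of the $z_i$ coincide injects into primitive strata with fewer singularities, so it has smaller dimension. The rest thus fills an open subset of a primitive component of our stratum. On this subset $X$ is nonhyperelliptic and $h^0(\cO_X(D))=2$.
\end{proof}

\end{document}
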